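\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\rmZ}{\mathrm{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Elliptic Fibrations over Discs]{Elliptic Fibrations over Discs: Pseudolattices and Winding Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

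\begin{abstract}
An elliptic fibration over a disc determines a pseudolattice, namely its relative homology with the Seifert pairing. Giovenzana and Thompson proved that, under a monodromy condition and a primitivity condition, the boundary map on this pseudolattice is a quasi del Pezzo homomorphism. We give a short proof of their theorem that treats all Kodaira fibres at once and uses no signature formulae for $4$-manifolds. The signature is read off from a plane curve that winds once around the origin. The same winding number shows that the primitivity condition is redundant.
\end{abstract}

\maketitle

\section{Introduction}

The Landau-Ginzburg model of $\bP^2$ is an elliptic fibration over a disc with three nodal fibres. In a symplectic basis $(a,b)$ for the homology of a smooth fibre, its vanishing cycles are $b$, $3a+b$ and $6a+b$. On the corresponding thimbles the Seifert pairing is given by
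\[\langle x,x\rangle=x_1^2+x_2^2+x_3^2+3x_1x_2+6x_1x_3+3x_2x_3.\]
The classes with boundary proportional to $a$ form the plane $x_1+x_2+x_3=0$, on which this quadratic form has eigenvalues $-2$ and $0$. The negative eigenvalue is mirror to the hyperplane class of $\bP^2$.

These eigenvalues can also be found from the monodromy. Replace each of the three Dehn twists by its $s$th power, for $0\le s\le 1$, and apply their product to $a$. The result is the closed curve
\[s\longmapsto(1-9s+9s^2)\,a-3s(1-s)(1-3s)\,b,\]
which turns monotonically once around the origin. It returns to the line $\bR a$ at $s=\frac13$ and at $s=1$, and the values of $1-\frac1s$ at these times are $-2$ and $0$.

The purpose of this paper is to show that this calculation works in general, and that it gives a simple proof of \cite[Theorem 4.10]{GT}. That theorem concerns a relatively minimal elliptic fibration $W\to\Delta$ over a disc, with arbitrary non-multiple singular fibres and Euler number $e(W)$. Let $F$ be a fibre over the boundary, let $\phi\colon H_2(W,F;\bZ)\to H_1(F;\bZ)$ be the boundary map, and let $r$ be its right adjoint. The theorem says that $\phi$ is a \emph{quasi del Pezzo homomorphism} if the monodromy around $\partial\Delta$ is $\begin{psmallmatrix}1&e(W)-12\\0&1\end{psmallmatrix}$ and $r(a)$ is primitive. It is the central result on the fibration side of the mirror correspondence of \cite{GT}, and it is an input to the recent verification of cases of that correspondence in \cite{DJPT}.

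The case of nodal fibres is due to Harder and Thompson \cite[Theorem 4.14]{HT}. The extension in \cite{GT} has two substantial parts. First, an exceptional basis is found for each Kodaira type in turn, with the help of computer algebra. Then, as in \cite{HT}, the signature of the N\'eron-Severi lattice is compared with that of $W$, in three cases according to the sign of $12-e(W)$. The signature of $W$ is computed using theorems of Wall, Meyer and Matsumoto. We replace both parts, as follows.
\begin{enumerate}
\item Adding constants to the two Weierstrass coefficients turns every singular fibre into nodal ones, without changing $W$ as a smooth manifold (Proposition \ref{prop:perturb}). This gives the exceptional basis.
\item The monodromy condition says that the curve considered above turns exactly once (Lemma \ref{lem:twelve}). Its returns to $\bR a$ correspond to the non-positive eigenvalues of the Seifert pairing on $\phi^{-1}(\bR a)$, so there are exactly two of these (Proposition \ref{prop:algebra}). This gives the signature.
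\end{enumerate}
Applying Lemma \ref{lem:twelve} again, to a sublattice, shows that $r(a)$ is always primitive. Thus our main result, Theorem \ref{thm:main}, is \cite[Theorem 4.10]{GT} with one hypothesis removed. Its proof quotes no result from \cite{GT} or \cite{HT}. The external inputs are Weierstrass models, simultaneous resolution of Du Val singularities, basic Picard-Lefschetz theory, and three standard properties of the modular discriminant.

The individual techniques are classical. The perturbation in (1) goes back to Kas and Moishezon (see \cite{Moi}). A related statement appears in \cite[Proposition 4.8]{GT}, but there it is deduced from the case analysis. The use of the discriminant in Lemma \ref{lem:twelve} follows Poonen and Rodriguez-Villegas \cite{PRV}; see \cite{Aur} for the equivalent language of the universal cover of $\SL_2(\bR)$ in the setting of Lefschetz fibrations. Counting eigenvalues by a monotone angle is the Sturm-Pr\"ufer oscillation method, whose discrete form is treated in \cite{Atk} and whose relation to Maslov indices is treated in \cite{BL}. An implication in the other direction, from hyperbolic signature to winding number one, appears in the theory of toric systems \cite{Per,Kuz}. Our contribution is to apply the oscillation method directly to the Seifert pairing, together with the sublattice argument for primitivity.

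\subsection{Outline of the paper}
Section \ref{sec:pseudo} recalls the definitions and proves the theorem in a purely algebraic form. Section \ref{sec:fib} reduces the geometric statement to the algebraic one. Section \ref{sec:mirror}, which is not needed for the proof, gives two consequences for K3 surfaces and mirror symmetry.

\section{Pseudolattices}\label{sec:pseudo}

\subsection{Background}
Our terminology is that of \cite{Kuz,HT}. A \emph{pseudolattice} is a free abelian group $\rmG$ of finite rank with a nondegenerate integral bilinear form $\langle\cdot,\cdot\rangle$, which need not be symmetric. A basis $(z_1,\ldots,z_n)$ is \emph{exceptional} if its Gram matrix is upper triangular with $1$'s on the diagonal. We write $\rmE$ for the pseudolattice $\bZ a\oplus\bZ b$ with the alternating form $\langle b,a\rangle=1$.

\begin{definition}\cite[Definition 3.1]{Kuz}
A primitive element $\bp\in\rmG$ is \emph{point-like} if $\langle\bp,\bp\rangle=0$, if $\langle\bp,x\rangle=\langle x,\bp\rangle$ for all $x$, and if the form is symmetric on $\bp^\perp$. In this case $\rmG$ is \emph{surface-like}, and its \emph{N\'eron-Severi lattice} $\NS(\rmG)$ is $\bp^\perp/\bZ\bp$ with the form induced by $-\langle\cdot,\cdot\rangle$.
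\end{definition}

\begin{definition}\cite[Definitions 2.16 and 2.18]{HT}
Let $f\colon\rmG\to\rmE$ be a homomorphism of groups with a \emph{right adjoint} $r$, so that $\langle f(x),w\rangle=\langle x,r(w)\rangle$. It is \emph{spherical} if the \emph{twist} $T_f=\id-fr$ and the \emph{cotwist} $C_f=\id-rf$ are invertible. It is \emph{relative $(-1)^0$-Calabi-Yau} if, in addition, $\langle x,y\rangle=\langle y,C_f(x)\rangle$ for all $x,y\in\rmG$.
\end{definition}

\begin{definition}\label{def:qdp}\cite[Definition 3.7]{HT}
Let $\rmG$ have rank $n$. A spherical homomorphism $f\colon\rmG\to\rmE$ is \emph{quasi del Pezzo}, with respect to the basis $(a,b)$, if
\begin{enumerate}
\item $r(a)$ is point-like;
\item $f$ is relative $(-1)^0$-Calabi-Yau;
\item $\rmG$ has an exceptional basis whose elements have primitive images in $\rmE$;
\item $\NS(\rmG)$ has signature $(1,n-3)$.
\end{enumerate}
\end{definition}

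Fix primitive vectors $v_1,\ldots,v_n\in\rmE$. As in \cite[Example 2.24]{HT}, let $\rmZ(v_1,\ldots,v_n)$ be $\bZ^n$ with the following form and map to $\rmE$:
\[\langle x,y\rangle=\sum_i x_iy_i+\sum_{i<j}\langle v_i,v_j\rangle x_iy_j,\qquad f(x)=\sum_i x_iv_i.\]
We extend both to $\bR^n$. Expanding the definitions gives
\begin{equation}\label{eq:skew}
\langle x,y\rangle-\langle y,x\rangle=\langle f(x),f(y)\rangle.
\end{equation}

\subsection{Real powers of Dehn twists}
Identify $\rmE\otimes\bR$ with $\bC$ by setting $a=1$ and $b=\ii$. Then $\langle z,w\rangle=-\operatorname{Im}(\bar zw)$, so a path $z(s)$ is turning clockwise about the origin when $\langle z,\frac{dz}{ds}\rangle>0$. For $v\in\rmE$ and $s\in\bR$ put
\[T_v^s(w)=w-s\langle v,w\rangle v.\]
This is a one-parameter subgroup of $\SL_2(\bR)$ through the Dehn twist $T_v=T_v^1$. In the basis $(a,b)$ we have $T_a^s=\begin{psmallmatrix}1&s\\0&1\end{psmallmatrix}$.

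Writing $x\cdot y$ for the dot product on $\bR^n$, define
\[M_s=T_{v_1}^s\cdots T_{v_n}^s,\qquad \langle x,y\rangle_s=(1-s)\,x\cdot y+s\langle x,y\rangle.\]
The Gram matrix of $\langle\cdot,\cdot\rangle_s$ is unipotent, so this form is nondegenerate for every $s$. Hence there is a unique linear map $r_s\colon\rmE\otimes\bR\to\bR^n$ with $\langle x,r_s(w)\rangle_s=\langle f(x),w\rangle$ for all $x$ and $w$. Our first lemma relates the two families.

\begin{lemma}\label{lem:turn}
For all $w\in\rmE\otimes\bR$ and $s\in\bR$ we have
\[M_sw=w-s\,fr_s(w)\qquad\text{and}\qquad\Big\langle M_sw,\frac{d}{ds}M_sw\Big\rangle=r_s(w)\cdot r_s(w).\]
\end{lemma}

\begin{proof}
Let $y=r_s(w)$ and $w_i=w-s\sum_{j>i}y_jv_j$. Taking $x$ to be the $i$th basis vector in the definition of $r_s$ gives $y_i=\langle v_i,w_i\rangle$. Therefore $w_{i-1}=T_{v_i}^s(w_i)$. As $w_n=w$, we obtain $M_sw=w_0$, which is the first formula.

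Let $P_i=T_{v_1}^s\cdots T_{v_{i-1}}^s$. Then $M_sw=P_iw_{i-1}$ for each $i$, and the product rule gives $\frac{d}{ds}M_sw=-\sum_iy_iP_iv_i$. Each $P_i$ preserves the form, so the pairing of these two vectors is $\sum_iy_i\langle v_i,w_{i-1}\rangle=\sum_iy_i^2$.
\end{proof}

The second lemma accounts for the number $12$.

\begin{lemma}\label{lem:twelve}
Let $u_1,\ldots,u_l\in\rmE$ be primitive and let $k_1,\ldots,k_l$ be integers with $T_{u_1}^{k_1}\cdots T_{u_l}^{k_l}=\id$. Then the loop $s\mapsto T_{u_1}^{sk_1}\cdots T_{u_l}^{sk_l}a$, for $0\le s\le1$, makes $\frac1{12}\sum_j k_j$ clockwise turns about the origin.
\end{lemma}

\begin{proof}
The discriminant $\delta=g_2^3-27g_3^2$ is a continuous function of lattices $\Lambda\subset\bC$. By \cite[Chapter VII]{Ser}, it satisfies
\[\delta(\Lambda)\ne0,\qquad\delta(c\Lambda)=c^{-12}\delta(\Lambda),\qquad\delta(\bZ+\bZ\tau)\sim(2\pi)^{12}e^{2\pi\ii\tau}\ \text{ as }\operatorname{Im}\tau\to\infty.\]
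For a path $g_s$ in $\SL_2(\bR)$ from $\id$ to an element of $\SL_2(\bZ)$, let $h(g)$ be the anticlockwise winding number of the loop $s\mapsto\delta(g_s\rmE)$. This is invariant under homotopies fixing the endpoints. It is additive under pointwise products, because $g_sg'_s$ is homotopic to $g'_s$ followed by $g_sg'_1$, and $g_1'\rmE=\rmE$.

Complete a primitive vector $u$ to a basis $(u,u')$ with $\langle u',u\rangle=1$. Then $\tau=u'/u$ lies in the upper half plane and $T_u^{sk}\rmE=u(\bZ+\bZ(\tau+sk))$. Moving $\tau$ towards $\ii\infty$ shows that the path $T_u^{sk}$ has $h=k$. So the loop $g_s=T_{u_1}^{sk_1}\cdots T_{u_l}^{sk_l}$ has $h(g)=\sum_j k_j$. On the other hand, if $g_sa$ makes $d$ clockwise turns, then $g_s$ is homotopic to the loop of rotations $e^{-2\pi\ii ds}$, so $h(g)=12d$.
\end{proof}

\subsection{Primitivity and signature}
We can now prove the algebraic form of the theorem.

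\begin{proposition}\label{prop:algebra}
Let $v_1,\ldots,v_n\in\rmE$ be primitive vectors with $T_{v_1}\cdots T_{v_n}=T_a^{n-12}$. Then $f\colon\rmZ(v_1,\ldots,v_n)\to\rmE$ is a quasi del Pezzo homomorphism with respect to $(a,b)$.
\end{proposition}

\begin{proof}
\emph{Conditions (2) and (3).} The standard basis is exceptional and maps to the $v_i$. Its Gram matrix $\chi$ is unimodular, so $r=r_1$ is an integral right adjoint. By Lemma \ref{lem:turn}, $T_f=M_1$, which is invertible. By \eqref{eq:skew},
\[\langle y,C_f(x)\rangle=\langle y,x\rangle-\langle f(y),f(x)\rangle=\langle x,y\rangle.\]
In particular $C_f=\chi^{-1}\chi^T$ is invertible.

\emph{Condition (1).} Apply Lemma \ref{lem:twelve} to the relation $T_{v_1}\cdots T_{v_n}T_a^{12-n}=\id$. Since $T_a^s$ fixes $a$, we find that
\begin{equation}\label{eq:once}
\text{the loop $s\mapsto M_sa$, for $0\le s\le1$, makes exactly one clockwise turn.}
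\end{equation}
In particular the $v_i$ are not all multiples of $a$, so $a,v_1,\ldots,v_n$ span a sublattice $\rmE'\subset\rmE$ of finite index $m$. With the form $\frac1m\langle\cdot,\cdot\rangle$, the lattice $\rmE'$ is another copy of $\rmE$, with the same orientation, and $a$ and the $v_i$ are primitive in it. Its twists $T'_v$ satisfy $T_v^s=(T_v')^{ms}$. So Lemma \ref{lem:twelve}, applied in $\rmE'$, says that the same loop makes $m$ turns. Hence $m=1$.

Put $\bp=r(a)$. We have just shown that $\rmE=\bZ a+\operatorname{im}f$, so $\langle x,\bp\rangle=\langle f(x),a\rangle$ takes the value $1$. Thus $\bp$ is primitive. Also $f(\bp)=a-T_f(a)=0$, which gives $\langle\bp,\bp\rangle=0$ and, by \eqref{eq:skew}, $\langle\bp,x\rangle=\langle x,\bp\rangle$ for all $x$. Finally $\bp^\perp=f^{-1}(\bZ a)$, and the form is symmetric on this subgroup by \eqref{eq:skew}.

\emph{Condition (4).} Let $N=f^{-1}(\bR a)=\bp^\perp\otimes\bR$, which is a hyperplane in $\bR^n$. Let $S$ be the self-adjoint operator on $N$ defined by $\langle x,y\rangle=x\cdot Sy$. For $0<s\le1$ we compute the radical of $\langle\cdot,\cdot\rangle_s$ on $N$ in two ways.

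First, it is the kernel of $(1-s)\,\id+sS$, which is the eigenspace of $S$ for $1-\frac1s$. As $s$ runs through $(0,1]$, this number runs through $(-\infty,0]$.

Second, $N=\{x\mid\langle x,r_s(a)\rangle_s=0\}$ by the definition of $r_s$. Hence $r_s(a)\neq0$ and, by nondegeneracy, the vectors $y\in\bR^n$ with $\langle N,y\rangle_s=0$ are exactly the multiples of $r_s(a)$. So the radical is a line if $r_s(a)\in N$, and is zero otherwise. By the first formula of Lemma \ref{lem:turn}, $r_s(a)\in N$ if and only if $M_sa\in\bR a$.

Thus the non-positive eigenvalues of $S$ are simple, and correspond bijectively to the times $s\in(0,1]$ at which $M_sa\in\bR a$. By the second formula of Lemma \ref{lem:turn}, $M_sa$ turns strictly clockwise. By \eqref{eq:once} there are therefore exactly two such times: one in $(0,1)$, after half a turn, and $s=1$. So $S$ has one negative eigenvalue, kernel $\bR\bp$, and $n-3$ positive eigenvalues. The form $-\langle\cdot,\cdot\rangle$ on $N/\bR\bp$ therefore has signature $(1,n-3)$.
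\end{proof}

\section{Elliptic Fibrations over Discs}\label{sec:fib}

\subsection{The Seifert pairing}
We work in the setting of \cite[Section 4.1]{GT}. Let $\Delta\subset\bC$ be the closed unit disc. An \emph{elliptic fibration over a disc} is a proper surjective holomorphic map $\pi\colon W\to\Delta$, from a nonsingular complex surface with boundary, whose general fibre is an elliptic curve. It is required to be relatively minimal, to have no multiple fibres, and to have finitely many singular fibres, none of them over $\partial\Delta$.

Let $F$ be the fibre over a point $p\in\partial\Delta$. We equip $H_1(F;\bZ)$ with the negative of its intersection form, so that a symplectic basis $(a,b)$ identifies it with $\rmE$. Let $\phi\colon H_2(W,F;\bZ)\to H_1(F;\bZ)$ be the boundary map.

\begin{definition}\cite[Definition 4.1]{GT}
Take an isotopy of $\Delta$ that is supported in a thin collar of the boundary and rotates $\partial\Delta$ clockwise through half a turn. Lift it to an isotopy of $W$ from the identity to a diffeomorphism $\psi$. The \emph{Seifert pairing} $\langle x,y\rangle$ of $x,y\in H_2(W,F;\bZ)$ is minus the intersection number of $x$ and $\psi_*y$.
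\end{definition}

The Seifert pairing, the map $\phi$, and the monodromy around $\partial\Delta$ depend only on the oriented manifold $W$ and on the restriction of $\pi$ to a neighbourhood of $\partial W$. We are therefore free to change $\pi$ in the interior.

\subsection{Reduction to nodal fibres}
We use two standard results.
\begin{itemize}
\item \emph{Weierstrass models} \cite{Kas}. Over a small disc with coordinate $t$, a relatively minimal elliptic fibration with a section is the minimal resolution of a family of projective cubics $y^2=x^3+A(t)x+B(t)$. Here $A$ and $B$ are holomorphic and the total space has at worst Du Val singularities.
\item \emph{Simultaneous resolution} (Brieskorn; see \cite[Theorem 4.28]{KM}). Let $\mathcal X$ be a flat one-parameter deformation of the germ of a Du Val singularity. After a base change $\sigma\mapsto\sigma^k$, there is a proper map $\widetilde{\mathcal X}\to\mathcal X$ such that $\widetilde{\mathcal X}$ is smooth over the base and the map is the minimal resolution on every fibre.
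\end{itemize}
By a \emph{nodal fibration} we mean a smooth Lefschetz fibration of genus $1$, with orientation-preserving local models, in which each singular fibre is a sphere with one node.

\begin{proposition}\label{prop:perturb}
For every elliptic fibration over a disc $\pi\colon W\to\Delta$, there is a nodal fibration $\pi'\colon W\to\Delta$ that agrees with $\pi$ near $\partial W$.
\end{proposition}

\begin{proof}
It suffices to modify $\pi$ over a small closed disc $D$ around each critical value, leaving it unchanged near $\pi^{-1}(\partial D)$. A non-multiple Kodaira fibre has a component of multiplicity one, so $\pi$ has a local section. Take a Weierstrass model over a neighbourhood of $D$ and, for $(\alpha,\beta)\in\bC^2$, consider the surfaces
\[X_{\alpha,\beta}\colon\quad y^2=x^3+(A(t)+\alpha)x+(B(t)+\beta),\qquad t\in D.\]
The cubic over $t$ is irreducible and has at most one singular point. Such a point has the form $(x,y)=(u,0)$, and occurs precisely when
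\[(\alpha,\beta)=\Phi(t,u):=\big(-3u^2-A(t),\ 2u^3-B(t)\big).\]
The Jacobian of $\Phi$ is $-6u\,(A'(t)u+B'(t))$. If $(\alpha,\beta)$ is a regular value of $\Phi$, then both $u$ and $A'(t)u+B'(t)$ are nonzero at every such point. The first says that the singular cubic $y^2=(x-u)^2(x+2u)$ is nodal. The second says that $X_{\alpha,\beta}$ is smooth there. So for regular values the map $t\colon X_{\alpha,\beta}\to D$ has only nondegenerate critical points and nodal singular fibres. By the theorems of Sard and Fubini, some complex line through $0\in\bC^2$ contains regular values arbitrarily close to $0$.

Restrict the family to this line. If $X_{0,0}$ is singular, apply simultaneous resolution near its unique singular point. This is an isomorphism away from the singular points of the surfaces, so it glues to the rest of the family. We obtain a smooth family of compact surfaces with boundary $\widetilde X_\sigma$, for small $\sigma$, with $\widetilde X_0=\pi^{-1}(D)$. Choose a small $\sigma_0$ lying over a regular value $(\alpha,\beta)$, so that $\widetilde X_{\sigma_0}=X_{\alpha,\beta}$.

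Near the boundary of the family, $(t,\sigma)$ is a submersion. We may thus lift the constant vector field along the segment $[0,\sigma_0]$ to a vector field that annihilates $t$ near the boundary. Its flow is an orientation-preserving diffeomorphism $\theta\colon\pi^{-1}(D)\to X_{\alpha,\beta}$ with $t\circ\theta=\pi$ near $\pi^{-1}(\partial D)$. Set $\pi'=t\circ\theta$ over $D$.
\end{proof}

For nodal fibrations the Seifert pairing is computed by Picard-Lefschetz theory (compare \cite[Proposition 4.4]{HT}). We include the argument in order to check the signs.

\begin{lemma}\label{lem:thimbles}
Let $\pi\colon W\to\Delta$ be an elliptic fibration over a disc and let $n=e(W)$. There are primitive $v_1,\ldots,v_n\in\rmE$ such that $\phi$ is isomorphic to $f\colon\rmZ(v_1,\ldots,v_n)\to\rmE$ and the anticlockwise monodromy around $\partial\Delta$ is $T_{v_1}\cdots T_{v_n}$.
\end{lemma}

\begin{proof}
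Replace $\pi$ by $\pi'$, and draw $\Delta$ with $p$ at the bottom. Join the critical values to $p$ by embedded arcs $\gamma_1,\gamma_2,\ldots$ that meet only at $p$, where they arrive in order from left to right. Up to homotopy, $W$ is obtained from $F$ by attaching the thimbles $z_i$ over the $\gamma_i$ as $2$-cells. So the thimbles form a basis of $H_2(W,F;\bZ)$, and there are $e(W)=n$ of them. Each vanishing cycle is a non-separating simple closed curve, so $v_i=\phi(z_i)$ is primitive. The anticlockwise boundary loop is homotopic to the loops around $\gamma_n,\ldots,\gamma_1$, traversed in that order. The Picard-Lefschetz formula therefore gives the stated monodromy.

The class $\psi_*z_j$ is the thimble over an arc $\gamma_j'$ that runs just to the left of $\gamma_j$ until it is close to $p$, and then follows the boundary clockwise to $-p$. There are three cases.
\begin{itemize}
\item If $i>j$, then $\gamma_i$ and $\gamma_j'$ are disjoint, so $\langle z_i,z_j\rangle=0$.
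\item If $i=j$, the two thimbles meet only at the critical point. In a Morse chart they are $\bR^2$ and $e^{\ii\varepsilon}\bR^2$, for a small $\varepsilon\ne0$, with corresponding orientations. These planes have intersection number $-1$ in $\bC^2$, so $\langle z_i,z_i\rangle=1$.
\item If $i<j$, the arcs cross once, with $\gamma_i$ heading down and $\gamma_j'$ heading left. This crossing is negative. Near it each thimble is the product of its arc and its vanishing cycle, and exchanging the two middle factors contributes a second minus sign. So the thimbles have the same intersection number as $v_i$ and $v_j$, and $\langle z_i,z_j\rangle=\langle v_i,v_j\rangle$.
\end{itemize}
This is the form on $\rmZ(v_1,\ldots,v_n)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\pi\colon W\to\Delta$ be an elliptic fibration over a disc. Suppose that, in some symplectic basis $(a,b)$ of $H_1(F;\bZ)$, the anticlockwise monodromy around $\partial\Delta$ has matrix
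\[\begin{pmatrix}1&e(W)-12\\0&1\end{pmatrix}.\]
Then $H_2(W,F;\bZ)$ is a unimodular pseudolattice under the Seifert pairing, and $\phi\colon H_2(W,F;\bZ)\to H_1(F;\bZ)$ is a quasi del Pezzo homomorphism with respect to $(a,b)$. In particular, $r(a)$ is primitive.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:thimbles}, $\phi$ is isomorphic to $f\colon\rmZ(v_1,\ldots,v_n)\to\rmE$ with $n=e(W)$, and the hypothesis reads $T_{v_1}\cdots T_{v_n}=T_a^{n-12}$. Now apply Proposition \ref{prop:algebra}.
\end{proof}

\section{Mirror Symmetry}\label{sec:mirror}

Let $Y\to\bP^1$ be an elliptically fibred K3 surface. A simple loop $\gamma$ avoiding the critical values cuts it into fibrations $Y_i\to\Delta_i$, for $i\in\{1,2\}$. In \cite[Definition 4.11]{GT}, $\gamma$ is called \emph{allowable} if both pieces satisfy the monodromy condition of Theorem \ref{thm:main} and both classes $r_i(a)$ are primitive. Only one of these four conditions needs to be checked.

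\begin{corollary}
The loop $\gamma$ is allowable if and only if the anticlockwise monodromy around $\partial\Delta_1$ is $T_a^{e(Y_1)-12}$ for some primitive $a$.
\end{corollary}

\begin{proof}
An elliptic K3 surface is relatively minimal and has no multiple fibres. The two boundary monodromies are mutually inverse and $e(Y_1)+e(Y_2)=24$. So if the condition holds, Theorem \ref{thm:main} applies to both pieces, with the same basis $(a,b)$. The converse is part of the definition.
\end{proof}

Finally, let $V$ be a smooth rational surface with a smooth anticanonical curve $C$. Restriction to $C$ defines a quasi del Pezzo homomorphism $\rho_V\colon\mathrm{K}_0^{\mathrm{num}}(V)\to\mathrm{K}_0^{\mathrm{num}}(C)$, for which the N\'eron-Severi lattice is $\NS(V)$ and $[r(b)]=-K_V$ \cite[Section 3]{HT}. The classification \cite[Theorem 3.25]{HT} says that every quasi del Pezzo homomorphism is isomorphic to
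\[\rmZ(b,3a+b,6a+b,a,\ldots,a)\to\rmE\qquad\text{or}\qquad\rmZ(b,2a+b,2a+b,4a+b)\to\rmE.\]

\begin{corollary}
Let $W$ be as in Theorem \ref{thm:main}. If the sublattice $[r(b)]^\perp\subset\NS(H_2(W,F;\bZ))$ is isometric to $K_V^\perp\subset\NS(V)$, then $\phi$ is isomorphic to $\rho_V$.
\end{corollary}

\begin{proof}
For any quasi del Pezzo homomorphism $f$, adjunction identifies $[r(b)]^\perp$ with $\ker(f)/\bZ r(a)$. In the models above this lattice has rank $n-3$, so it determines $n$. This in turn determines the model unless $n=4$. In that case $\bZ r(a)$ is the radical of $\ker(f)$, and the quotient is generated by $(1,-1,0,3)$ in the first model and by $(0,1,-1,0)$ in the second. These classes have squares $-8$ and $-2$ in the N\'eron-Severi lattice, which distinguishes the two.
\end{proof}

For a mirror pair in the sense of \cite[Definition 5.1]{GT}, condition (2) of that definition identifies these two lattices for each piece $Y_j$ and the corresponding component $V_j$ of the degeneration. The corollary thus recovers the homological mirror symmetry statement \cite[Theorem 5.4]{GT}, without any need to lift isometries.

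\end{document}
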